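\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmbr}{Theorem BR}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ld{\underline{\rm dens}\,}
\def\re{{\rm Re}\,}
\DeclareMathOperator*{\av}{Av}

\title{Frequency of visits in weak hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for a Banach space operator to be weakly frequently hypercyclic, that is, to have an orbit which visits every non-empty weakly open set with positive lower density. It follows that this property does not imply norm hypercyclicity, even on a Hilbert space. We also obtain a necessary condition of a dual form. Together the two conditions characterize the weakly frequently hypercyclic bilateral weighted shifts on $\ell_p(\Z)$, $1\leq p<\infty$, among those whose weights satisfy $w_n\geq1$ for all large $n$. They also show that an expanding non-scalar coanalytic Toeplitz operator $T_g^*$ on $H^2$ has this property if $|g|=1$ on an arc, and does not have it if $|g|>1$ almost everywhere. Finally, we answer a question raised by Shkarin in 2007: there is a weakly hypercyclic bilateral shift which has no orbit weakly dense along an exponentially growing sequence of times. In fact, for every $p\in[2,\infty)$ and every $\varphi(N)=o(N)$ there is a weakly hypercyclic shift on $\ell_p(\Z)$ for which no set of times with counting function $O(\varphi)$ suffices. This is sharp, since every weakly dense orbit is already weakly dense along some set of times of density zero.
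\end{abstract}

\section{Introduction}\label{s1}

The scalar field $\K$ is $\R$ or $\C$, and all Banach spaces are non-zero. We write $\N=\{1,2,\dots\}$ and $\Z_+=\{0,1,\dots\}$, and we let $\D$ and $\T$ be the open unit disk and the unit circle. For a Banach space $X$, its dual is $X^*$ and its algebra of bounded operators is $L(X)$. The letter $q$ is reserved for the exponent conjugate to $p$. The cardinality of a set $A$ is $|A|$, and the {\it lower density} of $A\subseteq\Z_+$ is
$$
\ld A=\liminf_{N\to\infty}\frac{|A\cap[0,N)|}{N}.
$$

Let $T\in L(X)$. For $x\in X$ and $U\subseteq X$, put
$$
N(x,U)=\{n\in\Z_+:T^nx\in U\}.
$$
The vector $x$ is {\it hypercyclic} for $T$ if $N(x,U)\neq\varnothing$ for all non-empty open sets $U$. It is {\it frequently hypercyclic} if $\ld N(x,U)>0$ for all such $U$. The second notion is due to Bayart and Grivaux \cite{bg}, see also \cite{gep}. If $U$ runs only over the non-empty weakly open sets, we obtain {\it weakly hypercyclic} and {\it weakly frequently hypercyclic} vectors. An operator is given each of these four names when it has a vector of the corresponding kind. The book \cite{bm} is a general reference.

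Feldman \cite{fe} asked whether weak hypercyclicity implies hypercyclicity. Chan and Sanders \cite{cs} found a counterexample, and Shkarin \cite{sh1,sh2} gave general criteria which produce many more. In these constructions the orbit approaches its targets along a sparse sequence of times, chosen so that the errors made at different times are disjointly supported or almost orthogonal. Two questions about this sparseness arise. The first is the frequent version of Feldman's question: must a weakly frequently hypercyclic operator be frequently hypercyclic, or at least hypercyclic? We are not aware of earlier work on it. The second was raised in \cite{sh1} and asks whether sparse sequences of times always suffice. We show that both answers are negative.

We begin with a sufficient condition and a necessary condition for weak frequent hypercyclicity. A {\it two-sided orbit} of $u\in X$ is a sequence $\{u_n\}_{n\in\Z}$ in $X$ with $u_0=u$ and $Tu_n=u_{n+1}$ for all $n$. Throughout the paper
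$$
\Omega=\bigl\{n\in\N:\ 2^j\leq n<\tfrac32\,2^j\ \text{for some}\ j\in\Z_+\bigr\}.
$$

\begin{theorem}\label{suf}
Let $X$ be a separable Banach space and $T\in L(X)$. Suppose that every $u$ in a dense subset of $X$ has a two-sided orbit $\{u_n\}$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(W1)] $\sum_{n\in\Z}|f(u_n)|^2<\infty$ for every $f\in X^*$;
\item[\rm(W2)] the series $\sum_{n\in\Omega}u_{-n}$ converges unconditionally.
\end{itemize}
Then $T$ is weakly frequently hypercyclic.
\end{theorem}

\begin{theorem}\label{nec}
Let $T$ be a weakly frequently hypercyclic operator on a Banach space $X$, and let $\{f_n\}_{n\in\Z}\subset X^*$ satisfy $f_0\neq0$ and $f_{n+1}=f_n\circ T$ for all $n$. If $\beta\in\K^\Z$ and $\sum_{n\in\Z}|\beta_nf_n(y)|<\infty$ for every $y\in X$, then $\beta\in\ell_2(\Z)$.
\end{theorem}

\begin{remark}\label{rem}
The vectors which have a two-sided orbit satisfying (W1) and (W2) form a linear space. So it is enough to check these conditions on a set with dense span. Both conditions hold if $\sum_{n\geq1}u_{-n}$ converges unconditionally and $\sum_{n\geq0}|f(u_n)|^2<\infty$ for all $f\in X^*$. The Frequent Hypercyclicity Criterion \cite{bg,bge} requires $\sum_{n\geq0}u_n$ to converge unconditionally as well. In Theorem~\ref{suf} the forward orbits need not even tend to zero in norm.
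\end{remark}

The simplest applications concern shifts. Let $1\leq p<\infty$ and let $w=\{w_n\}_{n\in\Z}$ be a bounded sequence of positive numbers. The {\it bilateral weighted shift} $T_w$ acts on the canonical basis of $\ell_p(\Z)$ by $T_we_n=w_ne_{n-1}$. We associate with $w$ the numbers
\begin{equation}\label{vn}
v_0=1,\qquad v_n=(w_1\cdots w_n)^{-1},\qquad v_{-n}=w_{1-n}\cdots w_0\qquad(n\in\N)
\end{equation}
and the vectors $b_n=v_ne_n$. Then $w_n=v_{n-1}/v_n$ and $T_wb_n=b_{n-1}$ for all $n\in\Z$. The operator in the next example is the one of Chan and Sanders.

\begin{example}\label{csex}
Let $w_n=2$ for $n>0$ and $w_n=1$ for $n\leq0$. Then $T_w$ is weakly frequently hypercyclic on $\ell_2(\Z)$ and is not hypercyclic.
\end{example}

\begin{proof}
We have $\|T_wx\|\geq\|x\|$ for all $x$, so no orbit is norm dense. The vector $b_s$ has the two-sided orbit $u_n=b_{s-n}$. This sequence is bounded and orthogonal, which gives (W1). Since $\|b_n\|=2^{-n}$ for $n>0$, (W2) holds too. The $b_s$ have dense span, so Theorem~\ref{suf} applies.
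\end{proof}

This settles the first question. For the norm topology, frequently hypercyclic shifts were described by Bayart and Ruzsa \cite{br}.

\begin{thmbr}
Let $1\leq p<\infty$. The shift $T_w$ is frequently hypercyclic on $\ell_p(\Z)$ if and only if $\sum_{n\in\Z}v_n^p<\infty$. The unilateral backward shift with the weights $\{w_n\}_{n\in\N}$ is frequently hypercyclic on $\ell_p(\Z_+)$ if and only if $\sum_{n\in\N}v_n^p<\infty$.
\end{thmbr}

In the weak topology the condition on the negative half-line is different for every $p$.

\begin{theorem}\label{shift}
Let $1\leq p<\infty$ and let $T_w$ be a bilateral weighted shift on $\ell_p(\Z)$. Consider the conditions
\begin{itemize}\itemsep=-2pt
\item[\rm(S1)] $\sum_{n\in\N}v_n^p<\infty$;
\item[\rm(S2)] $\sup_{n\in\N}v_{-n}<\infty$ if $p\geq2$, and $\sum_{n\in\N}v_{-n}^{2p/(2-p)}<\infty$ if $p<2$.
\end{itemize}
If both hold, then $T_w$ is weakly frequently hypercyclic. If $T_w$ is weakly frequently hypercyclic, then {\rm(S2)} holds. If $w_n\geq1$ for all sufficiently large positive $n$, then $T_w$ is weakly frequently hypercyclic if and only if both conditions hold.
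\end{theorem}

For $p<2$ every weakly hypercyclic bilateral shift on $\ell_p(\Z)$ is hypercyclic \cite[Theorem~1.6]{sh1}. By Theorems~BR and~\ref{shift}, the two frequent notions differ in this range as well.

Our second application is to operators on the complex Hardy space $H^2$ of the disk. For $g\in H^\infty$, let $T_g$ be the operator of multiplication by $g$ on $H^2$. If $g(\D)\cap\D=\varnothing$, then the coanalytic Toeplitz operator $T_g^*$ is the inverse of a contraction and so is not hypercyclic. Shkarin \cite{sh2} proved that it is nevertheless weakly hypercyclic when $g$ is non-constant and $|g|=1$ on a subset of $\T$ of positive measure.

\begin{theorem}\label{toe}
Let $g\in H^\infty$ be non-constant, with $g(\D)\cap\D=\varnothing$. If $|g|=1$ almost everywhere on a non-empty open arc of $\T$, then $T_g^*$ is weakly frequently hypercyclic. If $|g|>1$ almost everywhere on $\T$, then it is not.
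\end{theorem}

We turn to the second question. In \cite[Problem~6.4]{sh1} Shkarin asks for a description, in terms of the weights, of the weakly hypercyclic bilateral shifts on $\ell_p(\Z)$ for $p\geq2$. His sufficient condition \cite[Proposition~3.4]{sh1} yields a weakly dense set $\{T^{r_n}x:n\in\Z_+\}$ with $r_n$ growing at least exponentially. He leaves open whether that condition is necessary. As an approach to the problem, he asks whether there is a weakly hypercyclic shift for which no exponentially growing sequence $\{r_n\}$ works. We show that there is, and that no prescribed rate of sparseness works for all shifts. In particular, the condition from \cite{sh1} is not necessary.

\begin{theorem}\label{sparse}
Let $2\leq p<\infty$ and let $\varphi:\N\to(0,\infty)$ satisfy $\varphi(N)/N\to0$. Then there is an invertible weakly hypercyclic bilateral weighted shift $T$ on $\ell_p(\Z)$ with the following property. If $A\subseteq\Z_+$ and $|A\cap[0,N]|=O(\varphi(N))$, then there is no $x\in\ell_p(\Z)$ for which $\{T^nx:n\in A\}$ is weakly dense.
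\end{theorem}

The next statement shows that $O(\varphi(N))$ cannot be replaced by $o(N)$.

\begin{proposition}\label{zero}
Let $x$ be a weakly hypercyclic vector for an operator $T$ on a separable Banach space. Then there is a set $A\subset\N$ of density zero such that $\{T^nx:n\in A\}$ is weakly dense.
\end{proposition}

In Section~\ref{s2} we deduce Theorems~\ref{shift} and~\ref{toe} from Theorems~\ref{suf} and~\ref{nec}. Section~\ref{s3} contains the proof of Theorem~\ref{nec}, which tests an orbit against a random functional. Theorems~\ref{suf} and~\ref{sparse} are proved in Section~\ref{s4}. There the targets are placed along long arithmetic progressions. The errors then overlap heavily, and we control them by giving the targets Rudin--Shapiro signs. Blocks of this kind were used earlier by Drasin and Saksman \cite{ds} to construct frequently hypercyclic entire functions of optimal growth. Section~\ref{s5} contains the proof of Proposition~\ref{zero}, one more example and some questions.

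\section{Weighted shifts and coanalytic Toeplitz operators}\label{s2}

In this section we assume Theorems~\ref{suf} and~\ref{nec}.

\begin{proof}[Proof of Theorem~\ref{shift}]
Consider the condition
\begin{equation}\label{mult}
\{v_na_n\}_{n\in\Z}\in\ell_2(\Z)\quad\text{for every}\ a\in\ell_q(\Z).
\end{equation}
If $p\geq2$, then $q\leq2$, and (\ref{mult}) means that $v$ is bounded. If $p<2$, then (\ref{mult}) says that $\{v_n^2\}$ multiplies $\ell_{q/2}$ into $\ell_1$, that is, $v\in\ell_r(\Z)$ with $r=2p/(2-p)$. Note that $r>p$. Thus (\ref{mult}) implies (S2), while (S1) and (S2) together imply (\ref{mult}).

Suppose that (S1) and (S2) hold, and let $s\in\Z$. The two-sided orbit $u_n=b_{s-n}$ of $b_s$ satisfies (W1) by (\ref{mult}) and (W2) by (S1). By Theorem~\ref{suf} and Remark~\ref{rem}, $T_w$ is weakly frequently hypercyclic.

Now let $x$ be a weakly frequently hypercyclic vector for $T_w$. The functionals $f_n(y)=y_n/v_n$ satisfy $f_n\circ T_w=f_{n+1}$. If $a\in\ell_q(\Z)$ and $\beta_n=v_na_n$, then $\sum|\beta_nf_n(y)|=\sum|a_ny_n|<\infty$ for all $y\in\ell_p(\Z)$. Theorem~\ref{nec} gives (\ref{mult}), and hence (S2).

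Suppose in addition that $w_n\geq1$ for $n\geq n_0$, so that $v$ is non-increasing on $[n_0,\infty)$. The set
$$
\{n\geq n_0:|f_0(T_w^nx)|>1\}=\{n\geq n_0:|x_n|>v_n\}
$$
has positive lower density. Enumerate it as $n_1<n_2<\cdots$ and choose $C\in\N$ with $n_k\leq Ck$ for all $k\in\N$. If $Ck\leq n<C(k+1)$, then $v_n\leq v_{n_k}<|x_{n_k}|$. Hence $\sum_{n\geq C}v_n^p\leq C\|x\|^p$, which is (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toe}]
Note that $|g|>1$ in $\D$, since $g$ is an open map. Suppose first that $|g|>1$ almost everywhere on $\T$. For $n\in\Z$ put $f_n(y)=\langle y,g^n\rangle$. Then $f_0\neq0$ and $f_n\circ T_g^*=f_{n+1}$. By dominated convergence, $\|f_{-n}\|=\|g^{-n}\|_{H^2}\to0$ as $n\to\infty$. Hence there is an infinite set $B\subset\Z$ with $\sum_{n\in B}\|f_n\|<\infty$. The indicator of $B$ is not in $\ell_2(\Z)$. By Theorem~\ref{nec}, $T_g^*$ is not weakly frequently hypercyclic.

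Now suppose that $|g(e^{it})|=1$ for almost all $t$ in an open interval $J$ of length less than $2\pi$. The bounded positive harmonic function $\log|g|$ is the Poisson integral of its boundary values. So it tends to zero at each point of the arc $e^{iJ}$, and $\log g$ extends holomorphically across this arc by reflection. Thus $g(e^{it})=e^{-i\psi(t)}$ on $J$, where $\psi$ is real and smooth. The Cauchy--Riemann equations and the Poisson formula give
$$
\psi'(t)=\lim_{\rho\uparrow1}\frac{\log|g(\rho e^{it})|}{1-\rho}=\frac1\pi\int_0^{2\pi}\frac{\log|g(e^{is})|}{|e^{is}-e^{it}|^2}\,ds>0\qquad(t\in J).
$$
Shrinking $J$, we may assume that the interval $\psi(J)$ has length less than $2\pi$.

As in \cite{sh2}, we use vectors which come from functions supported where $|g|=1$. Let $P$ be the orthogonal projection of $L^2(\T)$ onto $H^2$. Let $h$ be a $C^\infty$ function on $\T$ with compact support in $e^{iJ}$. The vectors $Ph$ form a dense subspace of $H^2$, because a function orthogonal to all of them vanishes almost everywhere on an arc. Since $T_g^*PF=P(\overline gF)$ for every $F\in L^2(\T)$, the sequence $u_n=P(\overline g^{\,n}h)$, $n\in\Z$, is a two-sided orbit of $Ph$. For $y\in H^2$,
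$$
\langle u_n,y\rangle=\frac1{2\pi}\int_Je^{in\psi(t)}h(e^{it})\overline{y(e^{it})}\,dt.
$$
The substitution $s=\psi(t)$ turns these numbers into the Fourier coefficients of a square integrable function. This proves (W1).

For $n\in\N$ and $k\in\Z_+$, the $k$-th Taylor coefficient of $u_{-n}$ is
$$
\frac1{2\pi}\int_Je^{-i(n+k)\theta(t)}h(e^{it})\,dt,\qquad\text{where}\quad\theta(t)=\frac{n\psi(t)+kt}{n+k}.
$$
On the support of the integrand, $\theta'$ is bounded away from zero and $\theta''$, $\theta'''$ are bounded, uniformly in $n$ and $k$. Two integrations by parts show that the coefficient is $O((n+k)^{-2})$. Hence $\|u_{-n}\|=O(n^{-3/2})$, and (W2) follows. It remains to use Theorem~\ref{suf}.
\end{proof}

\section{Proof of Theorem~\ref{nec}}\label{s3}

Let $t=\{t_d\}_{d\in\Z}$ be independent random variables, each uniformly distributed on $[-1,1]$. The first lemma is a concentration estimate of Esseen's type \cite{es}.

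\begin{lemma}\label{conc}
For every real sequence $c\in\ell_1(\Z)$,
$$
{\mathbb P}\Bigl(\Bigl|\sum_{d}t_dc_d\Bigr|\leq1\Bigr)\leq\int_\R\exp\Bigl(-|s|-\frac17\sum_d\min\{s^2c_d^2,1\}\Bigr)\,ds.
$$
\end{lemma}

\begin{proof}
Put $S=\sum t_dc_d$. The indicator of the event $|S|\leq1$ is at most $2/(1+S^2)=\int_\R e^{isS-|s|}\,ds$. Also ${\mathbb E}e^{isS}=\prod_d\frac{\sin sc_d}{sc_d}$. So it suffices to check that $|\frac{\sin a}a|\leq\exp(-\frac17\min\{a^2,1\})$ for real $a$. For $|a|\leq1$ the left side is at most $1-\frac{a^2}6+\frac{a^4}{120}\leq1-\frac{a^2}7$. For $|a|\geq1$ it is at most $\sin1<e^{-1/7}$.
\end{proof}

Let $\Sigma=\{0,1\}^\Z$, and let $\sigma:\Sigma\to\Sigma$ be the shift, $(\sigma\omega)_d=\omega_{d+1}$.

\begin{lemma}\label{erg}
Let $\mu$ be a $\sigma$-invariant Borel probability measure on $\Sigma$, and let $\beta_d\geq0$ for $d\in\Z$. Denote by $Z$ the set of non-zero $\omega\in\Sigma$ such that $\sum_d\beta_d^2\omega_{d+l}<\infty$ for every $l\in\Z_+$. If $\mu(Z)>0$, then $\beta\in\ell_2(\Z)$.
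\end{lemma}

\begin{proof}
The sets $W_m=\{\omega:\omega_m=1,\ \omega_d=0\ \text{for}\ d>m\}$, $m\in\Z$, are disjoint and have equal measures, so they are null. The sets
$$
E_L=\{\omega\neq0:\omega_0=\dots=\omega_L=0\}
$$
decrease, and their intersection lies in $\bigcup_mW_m$. Hence we can fix $L$ with $\mu(E_L)\leq\mu(Z)/4$. Next choose $K$ so large that the set
$$
Z'=\Bigl\{\omega\in Z:\sum_d\beta_d^2(\omega_d+\dots+\omega_{d+L})\leq K\Bigr\}
$$
has measure at least $\mu(Z)/2$. For each $d$ we have $\omega_d+\dots+\omega_{d+L}\geq1$ on $Z'\setminus\sigma^{-d}E_L$, and this set has measure at least $\mu(Z)/4$. Integration over $Z'$ gives $\frac14\mu(Z)\sum_d\beta_d^2\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $x$ be a weakly frequently hypercyclic vector. No $f_d$ is zero. For $d<0$ this follows from $f_0=f_d\circ T^{-d}$. For $d>0$, the equality $f_d=0$ would give $f_0(T^nx)=0$ for all $n\geq d$, which is impossible.

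We may assume that $\beta_d\geq0$. By the uniform boundedness principle there is $C$ such that $\sum_d\beta_d|f_d(y)|\leq C\|y\|$ for all $y\in X$. Fix $y_0\in X$ with $f_0(y_0)=2$. After multiplying $\beta$ by a positive constant, we may assume that $2C\|y_0\|<1$. Put
$$
\kappa=\frac1{2\|T\|},\qquad\gamma_d=\sum_{l=0}^\infty\kappa^l\beta_{d-l}.
$$
Then for every $y\in X$,
$$
\sum_d\gamma_d|f_d(y)|=\sum_{l=0}^\infty\kappa^l\sum_d\beta_d|f_d(T^ly)|\leq2C\|y\|.
$$
In particular, each $\gamma_d$ is finite, and $g_t(y)=\sum_dt_d\gamma_df_d(y)$ defines a random functional of norm at most $2C$. The weakly open set
$$
U_t=\{y\in X:\re f_0(y)>1,\ |\re g_t(y)|<1\}
$$
contains $y_0$. Hence $\ld N(x,U_t)>0$ for every $t$, and so
$$
\delta={\mathbb E}\,\ld N(x,U_t)>0.
$$

Put $a_m=\re f_m(x)$ for $m\in\Z$, and let $\eta\in\Sigma$ be the indicator of $\{m:a_m>1\}$. As in Furstenberg's correspondence principle \cite{fu}, choose $N_i\to\infty$ such that the averages of the point masses at $\sigma^n\eta$ over $0\leq n<N_i$ converge weak$^*$ to a measure $\mu$. This is a $\sigma$-invariant probability measure. For $D\in\N$ consider the continuous function
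$$
\Phi_D(\omega)=\omega_0\int_\R\exp\Bigl(-|s|-\frac17\sum_{|d|\leq D}\omega_d\min\{s^2\gamma_d^2,1\}\Bigr)\,ds
$$
on $\Sigma$. We have $\re f_0(T^nx)=a_n$ and $\re g_t(T^nx)=\sum_dt_d\gamma_da_{n+d}$. Since $a_{n+d}>1$ whenever $\eta_{n+d}=1$, Lemma~\ref{conc} gives ${\mathbb P}(T^nx\in U_t)\leq\Phi_D(\sigma^n\eta)$. By Fatou's lemma,
$$
\delta\leq\liminf_{i\to\infty}\frac1{N_i}\sum_{0\leq n<N_i}{\mathbb P}(T^nx\in U_t)\leq\int_\Sigma\Phi_D\,d\mu\qquad\text{for every}\ D.
$$
Now $0\leq\Phi_D\leq2$, and $\Phi_D(\omega)\to0$ as $D\to\infty$ unless $\omega_0=1$ and $\sum_d\gamma_d^2\omega_d<\infty$. By dominated convergence, the set of $\omega$ with these two properties has positive measure. Since $\gamma_{d+l}\geq\kappa^l\beta_d$, this set is contained in the set $Z$ of Lemma~\ref{erg}. Therefore $\beta\in\ell_2(\Z)$.
\end{proof}

\section{Proof of Theorems~\ref{suf} and~\ref{sparse}}\label{s4}

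\subsection{Auxiliary facts}

For a finite non-empty set $M$, the symbol $\av_{n\in M}$ denotes the arithmetic mean over $n\in M$. We call an arithmetic progression $M\subset\N$ a {\it block} if $|M|$ is a power of $2$ (possibly $1$).

\begin{lemma}\label{rs}
Every block $M$ carries signs $\xi_m=\pm1$, $m\in M$, at least half of which equal $1$, such that
$$
\av_{n\in M'}\Bigl|\sum_{m\in M}\xi_ma_{n-m}\Bigr|\leq\Bigl(\frac{2|M|}{|M'|}\Bigr)^{1/2}\|a\|_2
$$
for every $a\in\ell_2(\Z)$ and every finite non-empty $M'\subset\Z$.
\end{lemma}

\begin{proof}
The Rudin--Shapiro polynomials \cite{ru} are defined by $P_0=Q_0=1$ and
$$
P_{s+1}=P_s+z^{2^s}Q_s,\qquad Q_{s+1}=P_s-z^{2^s}Q_s.
$$
They have degree $2^s-1$ and coefficients $\pm1$. By the parallelogram law, $|P_s|^2+|Q_s|^2=2^{s+1}$ on $\T$. Let $M=\{m_0+Li:0\leq i<2^s\}$. Define $\xi_m$ by $\sum_{m\in M}\xi_mz^m=\pm z^{m_0}P_s(z^L)$, with the sign chosen so that at least half of the $\xi_m$ equal $1$. This polynomial is bounded by $(2|M|)^{1/2}$ on $\T$. By Parseval's identity, $\|\xi*a\|_2\leq(2|M|)^{1/2}\|a\|_2$. The Cauchy--Schwarz inequality finishes the proof.
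\end{proof}

From now on every block is equipped with these signs.

\begin{lemma}\label{mark}
Let $T\in L(X)$, $x,u\in X$, $f_1,\dots,f_r\in X^*$ and
\begin{equation}\label{nb}
U=\Bigl\{y\in X:\sum_{s=1}^r|f_s(y-u)|<1\Bigr\}.
\end{equation}
If a block $M$ satisfies $\sum_{s=1}^r\av_{n\in M}|f_s(T^nx-\xi_nu)|\leq\frac14$, then $|M\cap N(x,U)|\geq|M|/4$.
\end{lemma}

\begin{proof}
At most $|M|/4$ elements $n\in M$ satisfy $\sum_s|f_s(T^nx-\xi_nu)|\geq1$, and at most $|M|/2$ have $\xi_n=-1$. All the others belong to $N(x,U)$.
\end{proof}

The sets (\ref{nb}) form a base of weak neighborhoods of $u$. For Theorem~\ref{sparse} we also use the complex plank theorem of Ball \cite{ball}, in the following form.

\begin{thmb}
Let $\{y_n\}$ be a finite or infinite sequence of non-zero vectors in a complex Hilbert space, with $\sum\|y_n\|^{-2}<\infty$. Then there is a vector $h$ such that $|\langle y_n,h\rangle|\geq1$ for all $n$.
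\end{thmb}

\subsection{Proof of Theorem~\ref{suf}}

Take a countable dense set of vectors which have two-sided orbits satisfying (W1) and (W2), and fix one such orbit for each of them. List these vectors as $u^{(k)}$, $k\geq2$, so that each occurs infinitely often. Denote the chosen orbit of $u^{(k)}$ by $\{u^{(k)}_n\}$. For $f\in X^*$ and $R\geq0$ put
\begin{align*}
\alpha_k(f,R)&=\Bigl(\sum_{|d|\geq R}|f(u_d^{(k)})|^2\Bigr)^{1/2},\\
\tau_k(R)&=\sup\Bigl\{\Bigl\|\sum_{m\in\Omega,\ m\geq R}\lambda_mu^{(k)}_{-m}\Bigr\|:\ |\lambda_m|\leq1\Bigr\}.
\end{align*}
By (W1) and (W2), both quantities decrease to zero as $R\to\infty$. By the uniform boundedness principle, $\alpha_k(f,0)\leq C_k\|f\|$ for some constant $C_k$. So we can choose a strictly increasing sequence $\{L_k\}$ of powers of $2$ such that
\begin{equation}\label{Lk}
\tau_k(L_k)\leq2^{-k}\quad\text{and}\quad L_k^{-1/2}\alpha_k(f,0)\leq2^{-k}\|f\|\quad\text{for all}\ f\in X^*.
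\end{equation}

For $j\in\N$ and $k\geq2$ with $2^{j-k-1}\geq L_k$, consider the block
$$
M_{j,k}=L_k\Z\cap\bigl[2^j+2^{j-k},\ 2^j+3\cdot2^{j-k-1}\bigr),\qquad|M_{j,k}|=2^{j-k-1}/L_k.
$$
For all other pairs $(j,k)$ put $M_{j,k}=\varnothing$. Then $M_{j,k}\subset[2^j,\frac32\,2^j)$, so $M_{j,k}\subset\Omega\cap[L_k,\infty)$. Comparing the endpoints of the intervals, we see that
\begin{equation}\label{gap}
|n-m|\geq2^{j-k-2}\quad\text{if}\ n\in M_{j,k},\ m\in M_{i,l}\ \text{and}\ (i,l)\neq(j,k).
\end{equation}
In particular the blocks are disjoint, and the signs $\xi_m$ are unambiguously defined on their union. Put
$$
x=\sum_{l=2}^\infty\ \sum_{i=1}^\infty\ \sum_{m\in M_{i,l}}\xi_mu^{(l)}_{-m}.
$$
For fixed $l$ the inner double series converges by (W2), and its sum has norm at most $2^{-l}$ by (\ref{Lk}). So $x$ is well defined, and for $n\in\Z_+$,
\begin{equation}\label{dec}
T^nx=\sum_{l=2}^\infty\sum_{i=1}^\infty y_{i,l}(n),\qquad\text{where}\quad y_{i,l}(n)=\sum_{m\in M_{i,l}}\xi_mu^{(l)}_{n-m}.
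\end{equation}
We claim that for every $k\geq2$ and $f\in X^*$,
\begin{equation}\label{claim}
\limsup_{j\to\infty}\ \av_{n\in M_{j,k}}|f(T^nx-\xi_nu^{(k)})|\leq\sqrt2\,\alpha_k(f,L_k).
\end{equation}
Fix $k$ and $f$, and let $j$ be so large that $M_{j,k}\neq\varnothing$. We divide the terms of (\ref{dec}) into three groups.

{\it The term $(i,l)=(j,k)$.} Distinct elements of $M_{j,k}$ differ by at least $L_k$. Apply Lemma~\ref{rs} with $M=M'=M_{j,k}$, taking $a_d=f(u_d^{(k)})$ for $|d|\geq L_k$ and $a_d=0$ otherwise. We obtain
\begin{equation}\label{own}
\av_{n\in M_{j,k}}|f(y_{j,k}(n)-\xi_nu^{(k)})|\leq\sqrt2\,\alpha_k(f,L_k).
\end{equation}

{\it The terms with $i\leq j+l$ and $(i,l)\neq(j,k)$.} By (\ref{gap}) and Lemma~\ref{rs} with $M=M_{i,l}$ and $M'=M_{j,k}$,
$$
\av_{n\in M_{j,k}}|f(y_{i,l}(n))|\leq(2^{k+1}L_k)^{1/2}\,2^{(i-j-l)/2}\,L_l^{-1/2}\alpha_l(f,2^{j-k-2}).
$$
Since $\sum_{i\leq j+l}2^{(i-j-l)/2}<4$, the total contribution of this group to the mean in (\ref{claim}) is at most
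$$
4(2^{k+1}L_k)^{1/2}\sum_{l=2}^\infty L_l^{-1/2}\alpha_l(f,2^{j-k-2}).
$$
The $l$-th term of the last series is at most $2^{-l}\|f\|$ by (\ref{Lk}), and it tends to zero as $j\to\infty$. So the contribution tends to zero.

{\it The terms with $i>j+l$.} Let $n\in M_{j,k}$ and $m\in M_{i,l}$. Then $n<2^{j+1}\leq2^{i-l}$, and therefore $2^i\leq m-n<\frac32\,2^i$. Thus $m-n\in\Omega$ and $m-n\geq\max\{L_l,2^j\}$. Consequently,
$$
\sum_{l=2}^\infty\Bigl\|\sum_{i>j+l}y_{i,l}(n)\Bigr\|\leq\sum_{l=2}^\infty\min\{2^{-l},\tau_l(2^j)\}.
$$
The right side does not depend on $n$ and tends to zero as $j\to\infty$. Together with (\ref{own}) and the estimate for the second group, this proves (\ref{claim}).

Every non-empty weakly open set contains a set $U$ of the form (\ref{nb}) whose center $u$ is one of the vectors $u^{(k)}$. There are infinitely many $k$ with $u^{(k)}=u$. The functions $\alpha_k$ are the same for all of them, and $L_k\to\infty$. So we can fix such a $k$ with $\sqrt2\sum_{s=1}^r\alpha_k(f_s,L_k)<\frac14$. By (\ref{claim}) and Lemma~\ref{mark},
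$$
|N(x,U)\cap[2^j,2^{j+1})|\geq2^{j-k-3}/L_k
$$
for all sufficiently large $j$. Hence $\ld N(x,U)\geq2^{-k-5}/L_k>0$. Thus $x$ is a weakly frequently hypercyclic vector for $T$. \qed

\subsection{Proof of Theorem~\ref{sparse}}

{\it The weights.} Choose scalar sequences $c_j=\{c_{j,d}\}_{d\in\Z}$, $j\in\N$, such that $c_{j,d}=0$ for $|d|>j$ and $\|c_j\|_1\leq j$. We require that each finitely supported sequence whose entries have rational real and imaginary parts occurs among them infinitely often.

Put $N_0=1$. Given $N_{j-1}$, take a power $L_j$ of $2$ with $L_j>9N_{j-1}+2j$, and put $K_j=L_j(j^3N_{j-1})^q$. Then take a power $N_j$ of $2$ so large that
\begin{equation}\label{Nj}
N_j\geq K_j,\qquad K_j\varphi(8N_j)\leq2^{-j}N_j,\qquad jN_j^{-1/2}\leq2^{-j-6N_{j-1}}.
\end{equation}
Finally, put $H_j=(N_j/K_j)^{1/q}$. Then $1\leq H_j\leq N_j$ and $N_j\geq L_j$. In particular, the intervals $[2N_j,9N_j]$, $j\in\N$, are disjoint. For $n\in\Z_+$ define
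\begin{align*}
v_n&=1/N_j\ \ \text{if}\ 4N_j\leq n\leq7N_j,&v_n&=1\ \ \text{if}\ n\notin\textstyle\bigcup_{j\in\N}(3N_j,8N_j),\\
v_{-n}&=H_j\ \ \text{if}\ 3N_j\leq n\leq8N_j,&v_{-n}&=1\ \ \text{if}\ n\notin\textstyle\bigcup_{j\in\N}(2N_j,9N_j).
\end{align*}
For each $j$ four intervals of length $N_j$ remain, and on them we interpolate $\log v_n$ linearly. Since $N_j^{1/N_j}\leq2$, the weights $w_n=v_{n-1}/v_n$ lie in $[\frac12,2]$. So $T=T_w$ is invertible, $\|T\|\leq2$, and (\ref{vn}) holds. As before, $b_n=v_ne_n$.

\medskip

{\it The operator $T$ is weakly hypercyclic.} The vectors $z_j=\sum_dc_{j,d}b_d$ are dense in $\ell_p(\Z)$. Consider the blocks $M_j=L_j\Z\cap[5N_j,6N_j)$, for which $|M_j|=N_j/L_j$, and put
$$
x_j=\sum_{m\in M_j}\xi_mT^{-m}z_j.
$$
The vectors $T^{-m}z_j=\sum_dc_{j,d}b_{m+d}$, $m\in M_j$, have disjoint supports contained in $[4N_j,7N_j]$. Each has norm at most $j/N_j$. Since $p\geq2$, we get $\|x_j\|\leq jN_j^{-1/2}$. By (\ref{Nj}) the series $x=\sum_jx_j$ converges. Put $y_j=\sum_{i<j}x_i$. For $n\in M_j$,
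\begin{equation}\label{three}
T^nx-\xi_nz_j=\sum_{i>j}T^nx_i+T^ny_j+\sum_{m\in M_j\setminus\{n\}}\xi_mT^{n-m}z_j.
\end{equation}
We estimate the values of a functional $f\in\ell_p(\Z)^*=\ell_q(\Z)$ on these three terms.

By (\ref{Nj}), the first term has norm at most $2^{6N_j}\sum_{i>j}2^{-i-6N_{i-1}}\leq2^{-j}$.

Next, $y_j$ is a linear combination of the vectors $b_d$ with $0\leq d\leq7N_{j-1}$, and the moduli of its coefficients add up to at most $j^2N_{j-1}$. For such $d$ and $n\in M_j$ we have $3N_j\leq n-d\leq8N_j$. Hence $\|T^ny_j\|\leq j^2N_{j-1}H_j$. Since $L_j>7N_{j-1}$, the vectors $T^ny_j$, $n\in M_j$, have disjoint supports. Applying H\"older's inequality on each support, we obtain
$$
\av_{n\in M_j}|f(T^ny_j)|^q\leq\frac{L_j}{N_j}\,(j^2N_{j-1}H_j)^q\|f\|^q=j^{-q}\|f\|^q.
$$
Therefore $\av_{n\in M_j}|f(T^ny_j)|\leq\|f\|/j$.

The value of $f$ on the third term is $\sum_{m\in M_j}\xi_ma_{n-m}$, where $a_s=f(T^sz_j)$ for $L_j\leq|s|\leq N_j$ and $a_s=0$ otherwise. If $L_j\leq|s|\leq N_j$ and $|d|\leq j$, then $9N_{j-1}+j<|d-s|\leq2N_j$, and so $v_{d-s}=1$. For such $s$ we thus have $a_s=\sum_dc_{j,d}f(e_{d-s})$. It follows that $\|a\|_2\leq\|c_j\|_1(\sum_{|i|>j}|f(e_i)|^2)^{1/2}$. Now (\ref{three}) and Lemma~\ref{rs} give
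$$
\av_{n\in M_j}|f(T^nx-\xi_nz_j)|\leq(2^{-j}+j^{-1})\|f\|+\sqrt2\,\|c_j\|_1\Bigl(\sum_{|i|>j}|f(e_i)|^2\Bigr)^{1/2}.
$$
Since $q\leq2$, the sequence $\{f(e_i)\}$ is square summable. Hence the right side tends to zero when $j\to\infty$ through the indices for which $c_j$ equals a given sequence. By Lemma~\ref{mark}, the orbit of $x$ meets every weak neighborhood of every $z_j$. So $x$ is weakly hypercyclic.

\medskip

{\it Sparse sets of times do not suffice.} Let $|A\cap[0,N]|=O(\varphi(N))$, and let $x=\sum_d\lambda_db_d$ now be an arbitrary vector of $\ell_p(\Z)$. We may assume that $\lambda_s\neq0$ for some $s$. Put $A_j=(A\cap[3N_j,8N_j])\setminus\{s\}$. By (\ref{Nj}),
\begin{equation}\label{sum}
\sum_{j=1}^\infty|A_j|H_j^{-q}=\sum_{j=1}^\infty\frac{|A_j|K_j}{N_j}<\infty.
\end{equation}
Let $D$ be the diagonal operator whose entry at the position $s-n$ is $H_j^{q/2-1}$ for $n\in A_j$, $j\in\N$, and whose other entries are zero. Then $De_0=0$, and $D$ maps $\ell_p(\Z)$ boundedly into $\ell_2(\Z)$. For $p=2$ this is clear. For $p>2$, define $r$ by $\frac1r=\frac12-\frac1p$. Then $(\frac q2-1)r=-q$, so the diagonal belongs to $\ell_r(\Z)$ by (\ref{sum}), and H\"older's inequality applies.

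For $n\in A_j$, the coordinate of $T^nx$ at the position $s-n$ is $\lambda_sv_{s-n}$. Moreover $v_{s-n}\geq2^{-|s|}v_{-n}=2^{-|s|}H_j$. Hence
$$
\|DT^nx\|_2\geq2^{-|s|}|\lambda_s|H_j^{q/2}\qquad(n\in A_j).
$$
By (\ref{sum}) and Theorem~B, there is $h$ in the complex space $\ell_2(\Z)$ such that $|\langle DT^nx,h\rangle|\geq1$ for all $n\in\bigcup_jA_j$. For either scalar field, the set
$$
U=\{y\in\ell_p(\Z):|y_0|>1,\ |\langle Dy,h\rangle|<1\}
$$
is weakly open and contains $2e_0$. It contains no $T^nx$ with $n\in\bigcup_jA_j$. If $n\in A\setminus\bigcup_jA_j$ and $n\neq s$, then $v_n=1$. In this case the zeroth coordinate of $T^nx$ is $\lambda_n=\lambda_nv_n$, which is the $n$-th coordinate of $x$. Its modulus exceeds $1$ for only finitely many $n$. Thus $U$ contains only finitely many points of $\{T^nx:n\in A\}$. Deleting them from $U$ leaves a non-empty weakly open set, so $\{T^nx:n\in A\}$ is not weakly dense. \qed

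\section{Further comments and open questions}\label{s5}

The proof of Proposition~\ref{zero} rests on the weak$^*$ compactness of bounded closed balls of tuples of functionals. The same compactness was used in \cite{sh2} to show that the weakly hypercyclic vectors form a $G_\delta$-set.

\begin{proof}[Proof of Proposition~\ref{zero}]
Let $\{y_k\}_{k\in\N}$ be a dense sequence in the space $X$ in which every term occurs infinitely often. Let $B_k$ be the closed ball of radius $k$ in $X^*$, with the weak$^*$ topology. Starting from $A_0=\{0\}$, we construct finite sets $A_k\subset\N$ inductively.

Every tail of the orbit of $x$ is weakly dense. The closure of a finite union is the union of the closures. So there is a residue class modulo $k$ such that $y_k$ is in the weak closure of $\{T^nx:n\in E_k\}$, where $E_k$ consists of the members of this class exceeding $k+\max A_{k-1}$. Hence the open sets
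$$
\Bigl\{(f_1,\dots,f_k)\in B_k^k:\ \sum_{s=1}^k|f_s(T^nx-y_k)|<1\Bigr\},\qquad n\in E_k,
$$
cover the compact space $B_k^k$. Let $A_k\subset E_k$ be the set of indices of a finite subcover.

The gaps between consecutive elements of $A=\bigcup_{k\geq1}A_k$ tend to infinity, so $A$ has density zero. Consider a set $U$ of the form (\ref{nb}) whose center $u$ is one of the $y_k$. Choose $k\geq\max\{r,\|f_1\|,\dots,\|f_r\|\}$ with $y_k=u$, and complete $(f_1,\dots,f_r)$ by zeros to an element of $B_k^k$. Then $T^nx\in U$ for some $n\in A_k$.
\end{proof}

The exponent $2$ in (W1) cannot be increased. Indeed, let $2<q<\infty$, and let the shift of Example~\ref{csex} act on $\ell_p(\Z)$. The two-sided orbits of the vectors $b_s$ satisfy (W2), and $\sum_n|f(u_n)|^q<\infty$ for all $f\in\ell_p(\Z)^*$. However (S2) fails, so this shift is not weakly frequently hypercyclic.

Weakly hypercyclic unilateral weighted backward shifts on $\ell_p(\Z_+)$ are hypercyclic \cite{cs}. The frequent analogue of this fact is false. Here it matters that (W2) involves only the set $\Omega$.

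\begin{example}\label{uni}
Let $2\leq p<\infty$, $\Lambda=\{0\}\cup\{7\cdot2^j:j\in\Z_+\}$ and $v_n=2^{-{\rm dist}(n,\Lambda)}$ for $n\in\Z_+$. The unilateral backward shift on $\ell_p(\Z_+)$ with the weights $w_n=v_{n-1}/v_n$ is weakly frequently hypercyclic and is not frequently hypercyclic.
\end{example}

\begin{proof}
Since $v_n=1$ on $\Lambda$, the shift is not frequently hypercyclic by Theorem~BR. Put $b_n=v_ne_n$ for $n\geq0$ and $b_n=0$ for $n<0$. For $s\in\Z_+$, the sequence $u_n=b_{s-n}$ is a two-sided orbit of $b_s$. It satisfies (W1), because $v_n\leq1$ and $q\leq2$. If $2^j\leq n<\frac32\,2^j$, then ${\rm dist}(n,\Lambda)\geq2^{j-3}\geq n/12$. Hence $\|u_{-n}\|\leq2^{s-n/12}$ for $n\in\Omega$, and (W2) holds. Theorem~\ref{suf} applies.
\end{proof}

If we extend this sequence by $v_n=1$ for $n<0$, the same argument gives a weakly frequently hypercyclic bilateral shift for which (S1) fails. So the restriction on the weights in the last assertion of Theorem~\ref{shift} cannot simply be dropped.

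\begin{question}
Which weighted shifts on $\ell_p(\Z)$ and on $\ell_p(\Z_+)$ are weakly frequently hypercyclic, when no restriction is placed on the weights?
\end{question}

We do not solve Problem~6.4 of \cite{sh1} itself. Theorem~\ref{sparse} shows that a solution cannot be confined to sequences of times with any prescribed superlinear growth. Finally, one case is not covered by Theorem~\ref{toe}.

\begin{question}
Let $g\in H^\infty$ be non-constant, with $g(\D)\cap\D=\varnothing$ and $|g|=1$ on a subset of $\T$ of positive measure. Must $T_g^*$ be weakly frequently hypercyclic?
\end{question}

\end{document}
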